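# Universal high-frequency spectrum of gravitational and dilaton radiation from a relativistic membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collapsing relativistic membrane develops cuspidal edges which move at the speed of light. We calculate their gravitational and dilaton radiation without assuming any symmetry and without solving the equation of motion. In almost every direction the high-frequency amplitude is a finite sum of bursts falling as $\omega^{-11/6}$. Their strength, phase and polarisation are found in closed form. Under explicit general-position conditions, which allow for swallowtails, cuspidal vertices and caustics, we prove that the total energy spectrum falls as $\omega^{-5/3}$, and express its coefficient as a local integral over the history of the edges. The ratio of the dilaton and gravitational spectra tends to the square of the dilaton coupling. For a thin torus we also obtain the power in each harmonic. Its tail is $n^{-5/3}$, which corrects the $n^{-2}$ law reported earlier.

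## I. Introduction

Predictions for gravitational waves from cosmic strings rely on a universal law. An ordinary cusp emits a narrow burst with amplitude $\omega^{-4/3}$, whatever the shape of the loop, and the power in the $n$-th harmonic falls as $n^{-4/3}$ [1,2]. For domain walls the high-frequency slope is usually taken from lattice simulations of networks. These give, per logarithmic frequency interval, about $f^{-1}$ [3], or about $f^{-0.5}$ in an intermediate range when annihilation is included [4].

An analytic treatment is harder than for strings, because the membrane equation has no known general solution. Gal'tsov and Melkumova [5] studied an approximate solution describing a thin oscillating torus. They expressed its radiation through Bessel functions and reported a tail $P_n\propto n^{-2}$.

More is now known about the motion itself. Eggers, Hoppe and collaborators described the formation of swallowtail singularities [6,7]. Blanco-Pillado et al. [8] found that cuspidal edges and vertices are generic in the collapse of closed walls and also appear in field theory. They anticipated enhanced emission at high frequencies, but left the spectrum uncalculated.

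Here we calculate it. Let $\mathbf v$ be the velocity of a membrane element, $w=\pm\sqrt{1-\mathbf v^2}$ its signed inverse Lorentz factor, and $\mu\,d^2\sigma$ its conserved energy. Under conditions (i)–(iii) of Sec. III, as $\omega\to\infty$,

$$
\frac{dE_{\rm gr}}{d\omega}\simeq\frac{12^{2/3}\,\Gamma^4(2/3)}{2\pi}\,\frac{G\mu^2}{\omega^{5/3}}\int dt\,d^2\sigma\;\delta(w)\,\bigl|\dot{\mathbf v}^2-\dot w^2\bigr|^{1/3}. \tag{1}
$$

The numerical factor is about $2.80$. To our knowledge, neither the exponent nor the coefficient has been obtained before.

The cubic phase integrals in the derivation are those of string cusps [1,2], and the estimates use standard methods for oscillatory integrals [9]. The new steps are to show that a membrane separates near an edge into left and right movers, and to bound the radiation from the places where the resulting expansion fails.

Section II sets up the radiation problem and Sec. III describes the singular points. Dilaton and gravitational radiation are calculated in Secs. IV and V. Section VI treats toroidal and nearly spherical membranes, and Sec. VII discusses the results. The Appendix proves the estimate needed for the angular integration.

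## II. Basic equations

We use the model and normalization of [5]. The membrane has tension $\mu e^{-\alpha\phi}$, and the field Lagrangian is $[-R+2(\partial\phi)^2]/16\pi G$. The fields are linearized, and the membrane moves freely in flat space-time.

Write the world-volume as $(t,\mathbf x(t,\sigma^1,\sigma^2))$ and put

$$
\mathbf v=\dot{\mathbf x},\qquad \mathbf c=\partial_1\mathbf x\times\partial_2\mathbf x,\qquad d^3\sigma=dt\,d^2\sigma .
$$

In the gauge of [6–8], with unit energy density in the labels $\sigma^a$, the constraints and the equation of motion are

$$
\mathbf v\cdot\partial_a\mathbf x=0,\qquad \mathbf v^2+\mathbf c^2=1, \tag{2}
$$

$$
\dot{\mathbf v}=\partial_2\mathbf x\times\partial_1\mathbf c-\partial_1\mathbf x\times\partial_2\mathbf c. \tag{3}
$$

By a membrane we mean a smooth solution of (2), (3) with $\sigma^a$ on a closed surface. Its image may be singular and may cross itself. Equation (3) is polynomial and preserves (2). The Cauchy–Kovalevskaya theorem therefore gives a solution, locally in time, for any analytic data obeying (2), even when $\mathbf c$ has zeros.

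By (2), $\mathbf v$ and $\mathbf c$ are parallel to a common unit normal $\mathbf n$. We write $\mathbf c=w\mathbf n$. The world-volume element is then $w^2d^3\sigma$. The spatial stress per unit $d^2\sigma$ is

$$
\mu\left[v^iv^j-w^2(\delta^{ij}-n^in^j)\right]=\mu\left(n^in^j-w^2\delta^{ij}\right).
$$

Let $\mathbf k$ be the unit vector towards the observer and $\boldsymbol\varepsilon^\pm$ the unit circular polarisation vectors, so that $\boldsymbol\varepsilon\cdot\mathbf k=\boldsymbol\varepsilon\cdot\boldsymbol\varepsilon=0$. The dilaton and graviton amplitudes are

$$
S=\int\chi\,w^2e^{i\omega\psi}d^3\sigma,\qquad
T^\pm=\int\chi\,(\boldsymbol\varepsilon^\pm\cdot\mathbf n)^2e^{i\omega\psi}d^3\sigma,\qquad
\psi=t-\mathbf k\cdot\mathbf x. \tag{4}
$$

The usual radiation formulas [5,10] become

$$
\frac{dE_{\rm dil}}{d\omega\,d\Omega}=\frac{G\mu^2\alpha^2\omega^2}{4\pi^2}|S|^2,\qquad
\frac{dE_{\rm gr}}{d\omega\,d\Omega}=\frac{G\mu^2\omega^2}{2\pi^2}\sum_\pm|T^\pm|^2. \tag{5}
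$$

The smooth window $\chi(t)$ selects a finite stage of the motion. All statements below refer to a compact time interval containing its support. In (1) it is understood that $\chi=1$ at the singular points of that stage.

We call a term *negligible* if it is $O(\omega^{-N})$ for every $N$. By (2),

$$
\dot\psi=\tfrac12\left(|\mathbf v-\mathbf k|^2+w^2\right). \tag{6}
$$

Integration by parts in $t$ thus makes (4) negligible except near points where $w=0$ and $\mathbf v=\mathbf k$. We call these the *emission points* for the direction $\mathbf k$. In particular, varying $\chi$ while the membrane is nonsingular has a negligible effect.

## III. Cuspidal edges and vertices

Let $\Sigma$ be the set $w=0$, and near it choose $\mathbf n=\mathbf v/|\mathbf v|$. A point of $\Sigma$ is an *edge point* if $\partial_a\mathbf x$ has rank one, and a *vertex* if $\partial_a\mathbf x=0$.

Near an edge point we may assume $\partial_2\mathbf x\ne0$. Define

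$$
\mathbf e=\frac{\partial_2\mathbf x}{|\partial_2\mathbf x|},\qquad \mathbf m=\mathbf e\times\mathbf n,\qquad
X=\frac{\partial_2}{|\partial_2\mathbf x|},\qquad
Y=|\partial_2\mathbf x|\,\partial_1-(\mathbf e\cdot\partial_1\mathbf x)\,\partial_2 .
$$

Then $X\mathbf x=\mathbf e$ and $Y\mathbf x=w\mathbf m$. The change of frame $(\partial_1,\partial_2)\to(Y,X)$ has unit determinant, so it preserves antisymmetric expressions such as (3).

On $\Sigma$, Eq. (3) reads $\dot{\mathbf v}=\mathbf e\times Y\mathbf c$, and the definition of $\mathbf c$ gives $\dot w\,\mathbf n=Y\mathbf v\times\mathbf e$. The curl of the first constraint gives $\mathbf e\cdot Y\mathbf v=w\,\mathbf m\cdot X\mathbf v=0$. Hence

$$
\dot{\mathbf v}=(Yw)\,\mathbf m,\qquad Y\mathbf v=\dot w\,\mathbf m\qquad\text{on }\Sigma. \tag{7}
$$

Now introduce

$$
V_\pm=\tfrac12(\partial_t\pm Y),\qquad \boldsymbol\ell_\pm=\mathbf v\pm w\mathbf m,\qquad \mathbf f_\pm=\boldsymbol\ell_\pm-\mathbf k .
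$$

The vectors $\boldsymbol\ell_\pm=2V_\pm\mathbf x$ have unit length. This gives the exact relations

$$
V_\pm\psi=\tfrac14\mathbf f_\pm^2,\qquad X\psi=\mathbf e\cdot(\mathbf v-\mathbf k), \tag{8}
$$

while (7) becomes

$$
V_\pm\boldsymbol\ell_\pm=a_\pm\mathbf m,\qquad V_\mp\boldsymbol\ell_\pm=0,\qquad a_\pm=Yw\pm\dot w\qquad\text{on }\Sigma. \tag{9}
$$

At an edge, therefore, $\boldsymbol\ell_\pm$ behave as the left and right movers of a string.

The radiation will depend on two quantities,

$$
D=a_+a_-=\dot{\mathbf v}^2-\dot w^2,\qquad \kappa=\mathbf e\cdot X\mathbf v. \tag{10}
$$

Here $\kappa$ is the normal curvature along the edge. By (7), the Jacobian of the map $(t,\sigma^a)\mapsto(w,\mathbf n)$ has absolute value $|D\kappa|$ at an edge point. Swallowtails are edge points with $Yw=0$ and need no separate treatment.

Next consider a vertex at which $g=\mathbf n\cdot(\partial_1\mathbf n\times\partial_2\mathbf n)\neq0$. We can use $(t,\mathbf n)$ as coordinates near it. At fixed $t$,

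$$
d\mathbf x=\mathcal R\,d\mathbf n,\qquad w=g\det\mathcal R, \tag{11}
$$

where $\mathcal R$ is the symmetric matrix of curvature radii. At the vertex $\mathcal R=0$, and (3) gives $\dot{\mathbf n}=0$. Differentiating (11) then shows that $\partial_t\mathcal R=1$ there.

For each nearby $\mathbf n$, both eigenvalues of $\mathcal R$ thus increase at nearly unit rate. They vanish at times $t_1(\mathbf n)$ and $t_2(\mathbf n)$. We put $\Delta=|t_1-t_2|$.

Call a direction *regular* if all its emission points are edge points with $D\kappa\ne0$. These points are then finite in number and depend smoothly on $\mathbf k$. The remaining directions form a closed set $\mathcal E$.

If there are finitely many vertices, $\mathcal E$ has measure zero. Where $dw\neq0$, this follows from Sard's theorem for $\mathbf n$ restricted to $\Sigma$. At edge points with $dw=0$, Eq. (7) shows that $d\mathbf n$ has rank at most one, so Sard's theorem applies to $\mathbf n$ on the world-volume.

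The formulas for a regular direction need no further assumptions. For the total spectrum we impose three conditions.

**(i)** At edge points $dw\ne0$, and the restrictions of $a_+$ and $a_-$ to $\Sigma$ have nonzero differential wherever they vanish.

**(ii)** There are finitely many vertices. At each of them $g\ne0$, and $\Delta^{-1/3}$ is locally integrable over directions.

**(iii)** The curvature $\kappa$ is nonzero almost everywhere on $\Sigma$. For almost every $\mathbf k$, no two emission points lie on the same spatial line parallel to $\mathbf k$.

Condition (ii) allows $\Delta$ to vanish as any power of the angular distance smaller than six. At a nondegenerate vertex it vanishes linearly.

## IV. Dilaton radiation

Fix a regular direction and one of its emission points $p$. Choose linear coordinates $(\xi_+,\xi_-,s)$ centred at $p$, with axes $V_+,V_-,X$. Then $d^3\sigma=\frac12\,d\xi_+d\xi_-ds$.

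Assign weight $1/3$ to $\xi_\pm$ and weight $1/2$ to $s$. Up to terms of higher weight, (7)–(9) give

$$
\mathbf f_\pm=a_\pm\xi_\pm\mathbf m,\qquad V_\pm\psi=\tfrac14a_\pm^2\xi_\pm^2,\qquad X\psi=\kappa s .
$$

The fields $V_\pm$ and $X$ differ from the coordinate derivatives by operators which lower the weight by at most $1/6$. The lowest-weight part of $\psi-\psi(p)$ is therefore

$$
\psi_0=\tfrac1{12}\left(a_+^2\xi_+^3+a_-^2\xi_-^3\right)+\tfrac12\kappa s^2. \tag{12}
$$

For the prefactor in (4) we use $\mathbf f_+\cdot\mathbf f_-=|\mathbf v-\mathbf k|^2-w^2$. Together with (6), this gives

$$
w^2=\dot\psi-\tfrac12\,\mathbf f_+\cdot\mathbf f_- . \tag{13}
$$

One integration by parts turns the first term into a smooth prefactor of order $1/\omega$. The second term has leading part $-\frac12D\xi_+\xi_-$.

To bound the omitted terms, cut a small neighbourhood of $p$ smoothly into dyadic shells $|\xi_+|^3+|\xi_-|^3+s^2\sim\nu$, and rescale each shell to unit size. The volume gives a factor $\nu^{7/6}$ and the prefactor gives $\nu^{2/3}$. The phase becomes $\omega\nu[\psi_0+O(\nu^{1/6})]$. The rescaled prefactor also has an error $O(\nu^{1/6})$, and both bounds hold with all derivatives.

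Since $d\psi_0\neq0$ on the unit shell, we can integrate by parts any number of times. The same holds along the linear interpolation between the exact and leading expressions. Differentiating along this interpolation bounds the error from one shell by $C_N\nu^2(1+\omega\nu)^{-N}$. The sum over shells is $O(\omega^{-2})$. The first term of (13) similarly contributes $O(\omega^{-1-7/6})$.

The leading integral factorizes into a Fresnel integral and two integrals

$$
\int_{-\infty}^{\infty}\xi\,e^{i\omega a^2\xi^3/12}\,d\xi=\frac{i\,\Gamma(2/3)}{\sqrt3}\left(\frac{12}{\omega a^2}\right)^{2/3}.
$$

Multiplying by $-D/4$, we obtain

$$
S=\sum_pS_p+O(\omega^{-2}),\qquad
S_p=c_0\,\chi\,\sqrt{\frac{2\pi}{|\kappa|}}\;\frac{e^{\,i\omega\psi+i\frac\pi4{\rm sgn}\,\kappa}}{D^{1/3}\,\omega^{11/6}}, \tag{14}
$$

where

$$
c_0=12^{1/3}\,\Gamma^2(2/3).
$$

All quantities are evaluated at $p$, and the cube root is real. The error is uniform on compact sets of regular directions.

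We now integrate $|S|^2$ over such a set. Since $p$ is a stationary point of $\psi$, the gradient of $\psi(p)$ with respect to $\mathbf k$ is minus the transverse part of $\mathbf x(p)$. By (iii), the phase difference of two bursts has nonzero gradient almost everywhere. The interference terms are therefore $o(\omega^{-11/3})$, by the Riemann–Lebesgue lemma.

In the diagonal terms we change variables:

$$
\int d\Omega\sum_p\;\longrightarrow\;\int d^3\sigma\,\delta(w)\,|D\kappa| .
$$

The curvature $\kappa$ cancels, leaving the integrand $|D|^{1/3}$.

Formula (14) fails on $\mathcal E$, where the amplitude can be larger. The Appendix shows that these directions do not affect the leading term:

$$
\lim_{U\downarrow\mathcal E}\;\limsup_{\omega\to\infty}\;\omega^{11/3}\int_U\left(|S|^2+|T^+|^2+|T^-|^2\right)d\Omega=0. \tag{15}
$$

Here $U$ is a shrinking neighbourhood of $\mathcal E$. By (i) and (iii), $D\kappa\ne0$ almost everywhere on $\Sigma$, so the preimage of $\mathcal E$ in $\Sigma$ has zero area. Hence

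$$
\frac{dE_{\rm dil}}{d\omega}=\frac{c_0^2}{2\pi}\,\alpha^2G\mu^2\,\bigl[\mathcal I+o(1)\bigr]\,\omega^{-5/3},\qquad
\mathcal I=\int\chi^2\,\delta(w)\,|D|^{1/3}\,d^3\sigma. \tag{16}
$$

Applying (14) on compact subsets of $U\setminus\mathcal E$ and comparing with (15) also shows that $\mathcal I$ is finite.

## V. Gravitational radiation

The triad $\mathbf m,\mathbf e,\mathbf n$ is orthonormal and $\boldsymbol\varepsilon$ is null, so

$$
(\boldsymbol\varepsilon\cdot\mathbf m)^2+(\boldsymbol\varepsilon\cdot\mathbf e)^2+(\boldsymbol\varepsilon\cdot\mathbf n)^2=0 .
$$

With $\boldsymbol\varepsilon\cdot\mathbf k=0$ this gives the exact identity

$$
(\boldsymbol\varepsilon\cdot\mathbf n)^2=(\boldsymbol\varepsilon\cdot\mathbf f_+)(\boldsymbol\varepsilon\cdot\mathbf f_-)-w^2(\boldsymbol\varepsilon\cdot\mathbf e)^2. \tag{17}
$$

Substitute (13) and integrate the term containing $\dot\psi$ by parts. At an emission point $(\boldsymbol\varepsilon\cdot\mathbf m)^2=-(\boldsymbol\varepsilon\cdot\mathbf e)^2$. The leading prefactor is thus

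$$
D\xi_+\xi_-\left[(\boldsymbol\varepsilon\cdot\mathbf m)^2+\tfrac12(\boldsymbol\varepsilon\cdot\mathbf e)^2\right]=-\tfrac12D\xi_+\xi_-\,(\boldsymbol\varepsilon\cdot\mathbf e)^2 .
$$

It differs from the dilaton prefactor only by a constant factor. The argument of Sec. IV gives

$$
T^\pm=\sum_p(\boldsymbol\varepsilon^\pm\cdot\mathbf e_p)^2\,S_p+O(\omega^{-2}). \tag{18}
$$

Each burst is linearly polarised, with polarisation tensor proportional to $e^ie^j-m^im^j$. Its axes lie along and across the edge.

Since $|\boldsymbol\varepsilon^\pm\cdot\mathbf e_p|^2=1/2$, one burst contributes $|S_p|^2/2$ to $\sum_\pm|T^\pm|^2$. The interference terms disappear on angular integration as before. Using (5) and (15), we find

$$
\frac{dE_{\rm gr}}{d\omega}=\frac{c_0^2}{2\pi}\,G\mu^2\,\bigl[\mathcal I+o(1)\bigr]\,\omega^{-5/3}. \tag{19}
$$

This proves (1). Whenever $\mathcal I>0$, the ratio of the dilaton and gravitational spectra tends to $\alpha^2$, independently of the shape and topology of the membrane.

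## VI. Toroidal and nearly spherical membranes

Consider first a torus passing through its central circle at $t=0$. Put $\sigma^1=r_0\rho$ and $\sigma^2=R\beta$, where $\rho,\beta$ are angles, and take the data

$$
\mathbf x=R(\cos\beta,\sin\beta,0),\qquad
\mathbf v=(\cos\rho\cos\beta,\ \cos\rho\sin\beta,\ \sin\rho). \tag{20}
$$

These are the initial data of [5]. They obey (2) for every ratio $R/r_0$, so they define an exact solution near $t=0$.

At $t=0$ we have $\dot{\mathbf v}=0$, $|\dot w|=1/r_0$ and $\kappa=\cos\rho/R$. In a short time interval $\Sigma$ is just the slice $t=0$. It has no vertices, and $D=-r_0^{-2}$ on it. A direction off the axis has two emission points, which lie on one line of sight only if the direction is equatorial.

Conditions (i)–(iii) therefore hold, and $\mathcal I=4\pi^2Rr_0^{4/3}$. One collapse of a torus of any thickness emits

$$
\frac{dE_{\rm gr}}{d\omega}\simeq2\pi c_0^2\,G\mu^2R\,r_0^{4/3}\,\omega^{-5/3}. \tag{21}
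$$

For $R\gg r_0$ we can find every harmonic within the approximation of [5]. There $R$ is held fixed and the small radius is $r_0\sin\tau$, with $\tau=t/r_0$. Then $w^2=\sin^2\tau$ and $\omega_n=2n/r_0$. For an observer at polar angle $\theta$, the phase is

$$
\omega_n\psi=2n\left[\tau-\sin\tau\,(\sin\rho\cos\theta+\cos\rho\cos\beta\sin\theta)\right]-y\cos\beta,\qquad y=\frac{2nR}{r_0}\sin\theta. \tag{22}
$$

The term $\cos\rho\cos\beta\sin\theta$ is absent from the phase used in [5]. Its contribution is small compared with $y$, but it is of order $n$ and must be kept in the exponent.

For fixed $n$ and large $y$, the $\beta$ integral is dominated by $\beta=0,\pi$. There the expression in parentheses equals $\cos\rho'$, where $\rho'$ is the angle between $\mathbf n$ and $\mathbf k$. Also $(\boldsymbol\varepsilon\cdot\mathbf n)^2=-(\boldsymbol\varepsilon\cdot\mathbf e)^2\sin^2\rho'$. We average first over $\rho'$ and then over $\tau$, using the standard integral

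$$
\int_0^\pi e^{2in\tau}J_{2j}(2a\sin\tau)\,d\tau=(-1)^j\pi J_{n-j}(a)J_{n+j}(a).
$$

With all Bessel functions taken at argument $n$, where $J_{n\mp1}=J_n\pm J_n'$, the averages are

$$
\begin{aligned}
\bigl\langle\sin^2\tau\;e^{2in(\tau-\sin\tau\cos\rho')}\bigr\rangle&=\tfrac12J_n^2-\tfrac14\left(J_{n-1}^2+J_{n+1}^2\right)=-\tfrac12J_n'^{\,2},\\
\bigl\langle\sin^2\rho'\;e^{2in(\tau-\sin\tau\cos\rho')}\bigr\rangle&=\tfrac12\left(J_n^2-J_{n-1}J_{n+1}\right)=\tfrac12J_n'^{\,2}.
\end{aligned}
$$

To leading order in $1/y$, the time-averaged amplitudes are therefore

$$
S_n=-2\pi^2Rr_0\,J_0(y)\,J_n'^{\,2}(n),\qquad T^\pm_n=(\boldsymbol\varepsilon^\pm\cdot\mathbf e)^2S_n .
$$

The periodic version of (5) gives $dP^{\rm gr}_n/d\Omega=G\mu^2\omega_n^2|S_n|^2/2\pi$. In the angular integral, $J_0^2(y)$ averages to $1/\pi y$. The polar caps do not matter, since the $\beta$ integral is uniformly $O((1+y)^{-1/2})$. We obtain

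$$
P_n^{\rm gr}=\alpha^{-2}P_n^{\rm dil}=8\pi^4G\mu^2Rr_0\;n\,J_n'^{\,4}(n). \tag{23}
$$

This provides an independent check of the general formula. Since $J_n'(n)\simeq3^{-1/3}(2/n)^{2/3}/\Gamma(1/3)$, Eq. (23) has the tail

$$
P^{\rm gr}_n\simeq2^{1/3}c_0^2\,G\mu^2Rr_0\,n^{-5/3}.
$$

This is exactly (21), multiplied by the line spacing $2/r_0$ and divided by the period $\pi r_0$.

Tabulated values [11] give $0.01118$, $0.00503$, $0.00295$, $0.00197$ and $0.00143$ for the first five terms $nJ_n'^{\,4}(n)$. The expansion $J_n'(n)\approx0.4109\,n^{-2/3}-0.0895\,n^{-4/3}$ gives about $0.012$ for the rest. Hence $P^{\rm gr}\approx0.68\,G\mu M$, where $M=4\pi^2\mu Rr_0$.

The loss time of order $1/G\mu$ found in [5] is thus confirmed, but the spectrum changes. The two fields have the same harmonic content. The first harmonic carries about one third of the power, compared with the 88% reported there for the dilaton.

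As an example with vertices, label the membrane by its normal at $t=0$, with $d^2\sigma=R^2d\Omega_{\mathbf n}$. Let it be a fixed triaxial ellipsoid scaled by a small factor $q$, with outward velocity determined by (2). The solution is analytic in $q$ and exists on a time interval independent of $q$. At $q=0$ it is a sphere passing through its centre.

For small $q$, the variables $(t,\mathbf n)$ are coordinates near $t=0$, and

$$
\mathcal R=t+q\mathcal R_0(\mathbf n)+O(t^2+q^2),
$$

where $\mathcal R_0$ refers to the fixed ellipsoid. Its four umbilics are nondegenerate. The implicit function theorem, applied to $\mathcal R/q$ as a function of $(t/q,\mathbf n)$, gives four vertices at which $\Delta$ vanishes linearly. Elsewhere $\det\mathcal R$ has simple zeros in $t$, so $D\kappa\neq0$.

Away from the four vertex directions, the two bursts differ in retarded time by $\bigl|\int_{t_1}^{t_2}(1-|\mathbf v|)\,dt\bigr|$, with $\mathbf n=\mathbf k$ in the integrand. This function is analytic and positive, and tends to zero at the vertices. Its gradient is therefore nonzero almost everywhere. All three conditions hold.

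On $\Sigma$, Eqs. (7) and (11) give $|\dot w|\simeq\Delta/R^2$ and $|\dot{\mathbf v}|=O(\Delta^2)$. To leading order in $q$,

$$
\mathcal I\simeq2R^{8/3}\int\Delta^{-1/3}\,d\Omega. \tag{24}
$$

The coefficient grows as the membrane becomes rounder. This is consistent with the absence of gravitational radiation from a sphere, because the expansion (14) then requires $\omega\gg R^4/\Delta^5$.

## VII. Concluding remarks

The high-frequency radiation of a membrane in general position is fixed by its cuspidal edges. Each burst behaves as $|u-u_p|^{5/6}$ in retarded time $u$, and is linearly polarised along the axes of the edge. Swallowtails, vertices and caustics add nothing to the leading term of the total spectrum.

A string cusp is seen only within a cone which closes as $\omega^{-1/3}$. An edge sweeps out a solid angle that stays finite at all frequencies. In both examples of Sec. VI, almost every observer receives two bursts per collapse.

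The energy per logarithmic frequency interval falls as $f^{-2/3}$. This is harder than the $f^{-1}$ of [3] and makes the enhancement anticipated in [8] quantitative for an individual wall. We have not derived the spectrum of a network, which also depends on the distribution of walls, the expansion and the pressure bias.

The calculation assumes zero thickness, linearized fields and free passage through self-intersections. Finite thickness and particle emission are expected to end the power law at some frequency, which we have not determined. Conditions (i)–(iii) were verified for two families of exact solutions. We have not proved that they hold for a dense set of initial data.

## Appendix

Here we prove (15). The argument is the same for $S$ and $T^\pm$. By a finite partition of unity, it suffices to treat a small neighbourhood of a vertex or of an edge point. Lengths are measured in a fixed unit, and $C$ denotes constants independent of $\omega$ and $\mathbf k$. The sign $\asymp$ means bounded above and below by such constants.

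### A. Vertices

Directions away from the normal at the vertex give negligible terms. For the others, use coordinates $(t,\mathbf y)$, where $\mathbf y$ is the component of $\mathbf n$ transverse to $\mathbf k$. At fixed $t$, Eq. (11) gives $d\psi=(\mathbf n-\mathbf k)\cdot\mathcal R\,d\mathbf n$. Hence

$$
\psi=u(t)+\tfrac12\,\mathbf y\cdot\mathcal R(t,\mathbf k)\,\mathbf y+O(|\mathbf y|^3),\qquad
u'=1-\sqrt{1-w^2(t,\mathbf k)}\asymp(t-t_1)^2(t-t_2)^2 .
$$

For $\nu\ge\Delta(\mathbf k)>0$, rescale by

$$
t=t_1+\nu\tau,\qquad \mathbf y=\nu^2\boldsymbol\eta,\qquad \psi=u(t_1)+\nu^5\Psi .
$$

The matrix $\mathcal R/\nu$ is bounded with all derivatives on bounded sets of $(\tau,\boldsymbol\eta)$. So are $\Psi$, $w^2/\nu^4$ and $(\boldsymbol\varepsilon\cdot\mathbf n)^2/\nu^4$. The prefactor and the volume together supply a factor $\nu^9$. Since $\partial_t\mathcal R$ is close to $1$,

$$
\partial_\tau\Psi\asymp\tau^2(\tau-\tau_2)^2+\boldsymbol\eta^2,\qquad |\tau_2|=\Delta/\nu. \tag{A1}
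$$

Divide the neighbourhood into a core with $\nu\asymp\Delta$, containing both emission points, and dyadic shells $|t-t_1|+|\mathbf y|^{1/2}\sim\nu$ well outside them. On each shell (A1) is bounded below. Its contribution is therefore $O(\nu^9(1+\omega\nu^5)^{-N})$.

In the rescaled core the two stationary points are a distance of order one apart. Centre $\tau$ at either point and diagonalize $\mathcal R$ there, with $\eta_1$ along its kernel. Give $\tau,\eta_1,\eta_2$ the weights $1/3,1/3,1/2$. The leading part of $\Psi$ is

$$
b_1\tau^3+b_2\tau\eta_1^2+b_3\eta_2^2+b_4\eta_1^3,\qquad b_1,\ b_2,\ |b_3|\asymp1,\quad b_4=O(\nu).
$$

Its gradient is uniformly nonzero on the unit shell, and both prefactors vanish quadratically at the centre. The shell argument of Sec. IV bounds the core by $C\nu^9(\omega\nu^5)^{-11/6}$.

Summing over $\nu$ gives

$$
|S_{\rm vertex}|+|T^\pm_{\rm vertex}|\le C\,\Delta(\mathbf k)^{-1/6}\,\omega^{-11/6}. \tag{A2}
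$$

By (ii), $\Delta^{-1/6}$ is square integrable. Since $\mathcal E$ has measure zero, this proves (15) for the vertex terms.

### B. Edges

First use (13) and (17), and integrate the $\dot\psi$ term by parts. The prefactor is then bilinear in $\mathbf f_+$ and $\mathbf f_-$, apart from a smooth term of order $1/\omega$.

**Decomposition.** Cover the relevant part of $\Sigma$, with bounded overlap, by balls $B$ with centres $p_0\in\Sigma$ and radii

$$
r=\max\left(\omega^{-1/5},\ K^{-1}\min_\pm|a_\pm(p_0)|\right).
$$

Here $K$ is a large fixed number. The radius varies slowly with $p_0$, so there is a partition of unity near $\Sigma$ whose $j$-th derivatives are $O(r^{-j})$. For each ball put

$$
A_\pm=\max(|a_\pm(p_0)|,r),\qquad h_\pm=(A_\pm/\omega)^{1/3},\qquad \lambda_\pm=h_\pm/A_\pm ,
$$

and let $h=\min h_\pm$, $H=\max h_\pm$, $\lambda=\max\lambda_\pm$. From $\omega r^5\ge1$ and $A_\pm\ge r$ we get

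$$
\lambda\le r,\qquad \lambda^2\le h,\qquad \omega\lambda h^2=1,\qquad
\frac{r\lambda_\mp}{h_\pm}=\frac{r}{A_\pm^{1/3}A_\mp^{2/3}}\le1. \tag{A3}
$$

**Integration by parts on the world-volume.** Set

$$
\mathbf F_\pm=\mathbf f_\pm/h_\pm,\qquad F^2=\mathbf F_+^2+\mathbf F_-^2,\qquad W=\lambda_+V_++\lambda_-V_- .
$$

By (8), $W(\omega\psi)=F^2/4$. By (9), inside $B$ we have $V_\pm\boldsymbol\ell_\pm=O(A_\pm)$ and $V_\mp\boldsymbol\ell_\pm=O(r)$. Then (A3) shows that $W^j\mathbf F_\pm$ is bounded for every $j\ge1$, as are the $W$-derivatives of the cutoff.

The operator $(1+F^2/4)^{-1}(1-iW)$ leaves $e^{i\omega\psi}$ unchanged. We transpose it repeatedly and use $1/\omega\le h_+h_-$. The contribution of $B$ becomes $S_B=\int b\,e^{i\omega\psi}d^3\sigma$, where

$$
|(h\,\partial_{\mathbf k})^jb|\le C_{jN}\,h_+h_-\,(1+F)^{-N}. \tag{A4}
$$

For $|\mathbf k-\mathbf n(p_0)|>Cr$, the quantity $F$ is at least of order $\omega^{2/15}$. These directions are negligible, and we remove them by a smooth cutoff. The region left outside the partition has $|w|\ge\omega^{-1/5}/C$. It is negligible by the same argument with $A_\pm=1$.

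**Integration by parts over directions.** Write $|S_B|^2$ as a double integral over $p,p'\in B$, with primes marking values at $p'$. Let $\mathbf m_0=\mathbf m(p_0)$ and define

$$
L=h\,(\mathbf k\times\mathbf m_0)\cdot\partial_{\mathbf k},\qquad s=(\mathbf k\times\mathbf m_0)\cdot\mathbf x,\qquad Z=\omega h\,(s-s').
$$

Then $L[\omega(\psi-\psi')]=-Z$. Since $Xs=1+O(r)$ and $V_\pm s=O(r)$, we may use $s$ as a coordinate, together with the linear coordinates $\xi_\pm$ at $p_0$.

We claim that

$$
|\xi_\pm-\xi'_\pm|\le C\lambda_\pm Q,\qquad Q=1+F+F'+|Z|. \tag{A5}
$$

If $|a_\pm(p_0)|<Kr$, then $r=\omega^{-1/5}$ and $\lambda_\pm\asymp r$, so the claim is immediate for that sign. Otherwise (9) gives

$$
A_\pm|\xi_\pm-\xi_\pm'|\le h_\pm(F+F')+C|s-s'|+Cr\left(|\xi_+-\xi_+'|+|\xi_--\xi_-'|\right),
$$

with $C$ independent of $K$. Divide by $h_\pm$. The second term is then at most $C\lambda|Z|$. In the last term, by (A3), each ratio $|\xi_\pm-\xi_\pm'|/\lambda_\pm$ has a coefficient at most $CK^{-1/3}$. For large $K$ this term can be absorbed, which proves (A5).

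It follows that $|L^jZ|\le C\omega h^2|p-p'|\le CQ$ for $j\geq1$. The operator $(1+Z^2)^{-1}(1+iZL)$ leaves $e^{i\omega(\psi-\psi')}$ unchanged. Each transposition gains a factor $(1+|Z|)^{-1}$, at the cost of powers of $1+F+F'$ which (A4) absorbs. For any fixed smooth angular cutoff $0\le\zeta\le1$ and large $\omega$, we obtain, up to negligible terms,

$$
\int\zeta\,|S_B|^2d\Omega\le C(h_+h_-)^2\int_{{\rm supp}\,\zeta}d\Omega\int_Bd^3\sigma\int_Bd^3\sigma'\;Q^{-N}. \tag{A6}
$$

The constant can be taken independent of $\zeta$, because $L^j\zeta\to0$ for $j\ge1$ as $\omega\to\infty$.

**The bound for one ball.** By (A5), the set of $p'$ with $Q\le Q_0$ has volume at most $CQ_0^3\lambda_+\lambda_-/(\omega h)$. The inner integral in (A6) is thus at most $C\lambda_+\lambda_-(\omega h)^{-1}(1+F)^{3-N}$.

For one choice of sign, $F\ge|\mathbf k-\boldsymbol\ell_\pm|/h$. Also $F\ge|w|/H$, because $|\mathbf f_+-\mathbf f_-|=2|w|$. Since $dw\ne0$, the remaining integrations give $Ch^2H\mathcal A$, where $\mathcal A\le Cr^2$ is the area of the part of $\Sigma$ involved. Altogether,

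$$
\int\zeta\,|S_B|^2d\Omega\le C\,\frac{(h_+h_-)^3\lambda_+\lambda_-}{\omega}\,\mathcal A
=C\,(A_+A_-)^{1/3}\mathcal A\;\omega^{-11/3}. \tag{A7}
$$

Suppose $\zeta$ is supported in an open set $U'$. Points whose normal stays away from that support contribute negligibly. We may therefore also bound $\mathcal A$ by the area of the part of $\Sigma$ on which $\mathbf n\in U'$.

**Summation.** In every ball $\min A_\pm\le Kr$. By (A7), the angular $L^2$ norm of $S_B$ is at most $Cr^{7/6}\omega^{-11/6}$. By (i), the balls with small radius of order $r$ lie within a distance $O(r)$ of the smooth curves $a_\pm=0$. There are $O(1/r)$ of them.

Sum over dyadic radii with the triangle inequality. All balls with $r<r_1$ together have norm at most

$$
C\,r_1^{1/6}\,\omega^{-11/6}.
$$

The number of balls with $r\ge r_1$ is bounded independently of $\omega$. For these, take $\zeta=1$ on $U$ and let $U'\supset\overline U$ shrink to $\mathcal E$. The area in (A7) tends to zero, since the preimage of $\mathcal E$ in $\Sigma$ has zero area.

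Taking first $\omega\to\infty$, then $U\downarrow\mathcal E$, and finally $r_1\to0$ proves (15).
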